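# Finite orbits of wild mapping class groups at poles of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite orbits of local wild mapping class groups on Stokes data of rank $n\ge3$, at a pole of any order with regular semisimple leading term. On generic wild character varieties we prove that every finite orbit is pulled back from a pole of order two, with possible exceptions only for $n\le 6$. The exceptions are pulled back from Poincaré rank $2$, $3$ or $5$, and they are governed by elliptic surfaces with the scaling weights of Painlevé IV, II and I.

## Introduction

A solution of an isomonodromy system is labelled by a point of a character variety, and its branching is described by the orbit of this point under a mapping class group. Finite orbits thus correspond to solutions with finitely many branches.

For regular singular connections these orbits have been studied at length. The case of Painlevé VI was treated in [DM, B05, LT], and rank two on the sphere with any number of punctures in [LLL, BM]. In genus large compared with the rank, finite orbits have finite monodromy [LL].

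In the irregular case there are further times, namely the coefficients of the irregular types [JMU]. The fundamental groups of their deformation spaces are the local wild mapping class groups (WMCGs) of [DRT, DR], which act algebraically on wild character varieties [B14]. Douçot and Rembado end [DR] by asking about this dynamics, and in particular about finite orbits and their link with algebraic solutions.

At Poincaré rank one, the Fourier–Laplace transform turns this into a tame question, about $n$-tuples of pseudo-reflections [B05]. For $n=3$ the tame question is the one solved in [LT]. At higher Poincaré rank, Diarra and Loray [DL] classified the algebraic solutions of irregular Garnier systems, where $n=2$. We know of no earlier classification of finite orbits for $n\geq 3$ at Poincaré rank $r\ge2$.

There is an evident supply of such orbits: pull back a finite orbit from Poincaré rank one along $z\mapsto z^r$. The aim of this paper is to show that, on generic wild character varieties, almost nothing else happens.

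### Layout of the paper and main results

In § 1 we fix the setting, which is an untwisted pole of Poincaré rank $r$ for $\mathrm{GL}_n(\mathbb C)$, with regular leading term. We also recall the usual genericity condition on the eigenvalues of the monodromies. The main result is the following.

**Theorem** (Cf. Thm. 5.2). *Let $n\ge3$, and let $x$ be a point with finite WMCG orbit on a generic wild character variety. Then $x$ is the pullback along $z\mapsto z^{r/p}$ of a point with finite orbit at Poincaré rank $p$, where either $p=1$, or $p\in\{2,3,5\}$ and $n\le p+1$.*

So if $n\ge7$, or if $r$ is prime to $30$, the classification of finite orbits reduces entirely to the tame one.

In § 2 we show that a finite orbit gives an isomonodromic deformation which is algebraic in the leading coefficient. In § 3 we show that families of finite orbits are hyperkähler integrable systems. In § 4 we compute their spectral curves, which turn out to be given by Lagrange interpolation. The proofs are completed in § 5, where we also describe the families.

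**Theorem** (Cf. Thm. 5.1). *Suppose that the monodromies are semisimple with eigenvalues of modulus one. A maximal family of finite orbits containing no reducible connection is either a single point, pulled back from Poincaré rank one, or a surface. In the second case its Dolbeault model is an elliptic fibration, whose base has weight $3/2$, $4/3$ or $6/5$ relative to the symplectic form.*

In § 6 we give examples for $n=3$. The value $p=2$ occurs on the Painlevé IV surface. We also construct surfaces of irreducible finite orbits with $p=3$ and $p=5$ out of Coxeter's friezes; these two are not claimed to lie on generic varieties.

Several ingredients are borrowed. The use of the circle action goes back to Simpson [Si92], and to Katzarkov–Pantev [KP] for monodromy-invariant loci; the wild circle action is as in [FN]. The smoothness argument in Prop. 3.1 is a case of Verbitsky's theorem [Ve], and the upward flow of Prop. 3.3 is of the kind studied in [HH]. The closed forms of Lem. 2.2 are those of Whitham theory [Kr].

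The published results that we use are stated in § A, and § B contains some deferred proofs.

## 1. Finite orbits of the local WMCG

Fix $n\ge3$ and $r\ge1$. Let $T\subseteq \mathrm{GL}_n(\mathbb C)$ be the diagonal torus, and let $\mathbf B=\mathrm{Conf}_n(\mathbb C)$. For $a\in\mathbf B$ consider the irregular type
$$Q_a=\operatorname{diag}(A_1,\dots,A_n),\qquad A_i=a_iz^r,$$
at $z=\infty$. Its space of admissible deformations is $\mathbf B\times\mathbb C^{n(r-1)}$, which contains every irregular type of order $r$ with regular leading term. Hence the lower-order terms can be ignored, and the pure local WMCG is $\Gamma=\pi_1(\mathbf B)$. It has finite index in the full group of [DR], so the two groups have the same points with finite orbit.

The wild character variety of $(\mathbb P^1,\{0,\infty\},Q_a)$ is
$$\mathcal M_a=\bigl(T\times(U_+\times U_-)^r\bigr)/\!\!/\,T,$$
where $U_\pm$ are the unitriangular subgroups. Its points are the semisimple algebraic connections on $\mathbb G_m$ which are regular singular at $0$ and have irregular type $Q_a$ at $\infty$. Equivalently, they are semisimple germs at $\infty$. These varieties form an algebraic local system over $\mathbf B$ [B14].

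The action of $\Gamma$ preserves the formal monodromy $h\in T$ and the conjugacy class $\mathcal C$ of the topological monodromy. We take $\mathcal C$ semisimple, and denote by $\mathcal M_a(h,\mathcal C)$ the corresponding closed subvariety.

**Definition 1.1.** The pair $(h,\mathcal C)$ is *elliptic* if all its eigenvalues have modulus one. It is *generic* if, for $0<k<n$, no product of $k$ eigenvalues of $h$ equals a product of $k$ eigenvalues of $\mathcal C$.

In the generic case all connections are irreducible, as one sees by taking determinants.

Let $\sigma$ be the automorphism of $\mathcal M_a$ given by pullback along $z\mapsto e^{-2\pi i/r}z$. It commutes with $\Gamma$, and $\sigma^r=1$.

**Definition 1.2.** The *period* of $x\in\mathcal M_a$ is the cardinality of its $\sigma$-orbit.

An irreducible connection fixed by a cyclic group admits an equivariant structure. So an irreducible $x$ is fixed by $\sigma^p$, for $p\mid r$, exactly when it is pulled back along $z\mapsto z^{r/p}$ from Poincaré rank $p$. Pullback is $\Gamma$-equivariant, with finite fibres over irreducible points. Hence $x$ has finite orbit if and only if its descent does.

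**Definition 1.3.** A *family of finite orbits* is an irreducible closed subvariety of $\mathcal M_a(h,\mathcal C)$ fixed pointwise by a finite-index subgroup of $\Gamma$.

There are countably many maximal families, and they cover the set of points with finite orbit.

*Remark 1.4.* Suppose that a real-analytic map from a connected manifold takes values in this set. By Baire's theorem and the identity theorem, its image lies in a single maximal family. $\triangle$

## 2. Spreading out a finite orbit

**Proposition 2.1.** *Let $x\in\mathcal M_a$ be irreducible, with finite orbit. Then there are a connected finite étale cover $\mathbf B'\to\mathbf B$ and an algebraic flat bundle $\mathcal V$ on $Y=\mathbf B'\times\mathbb G_m$ which restricts to $x$ on a fibre. It is regular along $z=0$, and has good formal structure along $z=\infty$ with exponential factors $A_1,\dots,A_n$.*

*Proof.* See § B. ∎

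**From now until Thm. 5.2, we assume that $(h,\mathcal C)$ is elliptic.**

Let $M\subseteq\mathcal M_a(h,\mathcal C)$ be the irreducible locus. By (A2) it is a hyperkähler manifold, with Betti complex structure $J$. In the complex structure $I$ it parametrises stable parabolic Higgs bundles $(E,\Phi)$ on $\mathbb P^1$. Here $\Phi(0)$ is nilpotent, and the eigenvalues of $\Phi$ at infinity are $a_jz^r+O(1/z)$. The group $\mathbb C^*$ acts by
$$t\cdot\bigl(E,\Phi(z)\bigr)=\bigl(E,\,t^r\Phi(z/t)\bigr),$$
where $E$ is also pulled back along $z\mapsto z/t$. The holomorphic symplectic form $\omega$ has weight $r$, and $e^{2\pi i/r}$ acts as $\sigma$.

**Lemma 2.2.** *Let $x\in M$ have finite orbit.*

1. *If $|t|=1$, then $t\cdot x$ has finite orbit.*
2. *For each $i$ there is a unique meromorphic endomorphism $P_i$ of $E$ such that: $P_i$ commutes with $\Phi$; $\operatorname{tr}P_i=1$; $z^rP_i$ is a parabolic endomorphism over $\mathbb A^1$; and near $\infty$ it acts on the $j$-th eigenline of $\Phi$ by $\delta_{ij}+O(z^{-r})$.*
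3. *The $P_i$ commute, and $\sum_iP_i=1$. As $x$ is transported over $\mathbf B'$ they assemble into a holomorphic Higgs field $\Theta=\sum_iP_i\,dA_i$ on $Y$. Its eigenforms are closed, and $\Phi=\sum_iA_iP_i$.*

*Proof.* By (A3), $\mathcal V$ underlies a harmonic bundle on $Y$, with Higgs field $\theta$. Multiply $\theta$ by $t^r$ and pull back along $z\mapsto z/t$. This gives an isomonodromic deformation of $t\cdot x$ which is single-valued over $\mathbf B'$, proving (1).

The form $\operatorname{tr}(-2\theta)-\sum_i dA_i$ is closed and holomorphic on $\mathbf B'\times\mathbb P^1$, so it comes from $\mathbf B'$. Subtract $1/n$ times this scalar form from $-2\theta$, and call the result $\Theta$. Its eigenforms are closed, because the metric is pluriharmonic.

Put $P_i=z^{-r}\Theta(\partial/\partial a_i)$. These endomorphisms commute, and by (A3) they have the properties listed in (2). A traceless parabolic endomorphism commuting with $\Phi$ vanishes, by stability. Applying this to $z^r$ times the difference of two solutions gives uniqueness. Applying it to $z^r(\sum_iP_i-1)$ and to $\Phi-\sum_iA_iP_i$ gives the rest of (3). ∎

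We also need a uniform estimate for flat sections. We keep writing Higgs fields as $-\frac12\Theta$.

**Lemma 2.3.** *Let $\Xi\subseteq\mathbb C$ be a finite set whose elements have distinct real parts, and let $\delta>0$ be small. There is $R>0$, depending only on $(n,\Xi,\delta)$, with the following property.*

*Take a rank-$n$ harmonic bundle on the strip $|\operatorname{Im}\tau|<R$, with $\Theta=P\,d\tau$, such that the eigenvalues of $P$ stay within $1/R$ of $\Xi$. Then the space of flat sections splits as $\bigoplus_{\xi\in\Xi}V_\xi$, where $V_\xi$ has exponential rate within $\delta$ of $\operatorname{Re}\xi$ along the real axis. On this axis the projectors of the splitting have norm at most $2$, and they lie within $\delta$ of the spectral projectors of $P$.*

*Proof.* See § B. ∎

## 3. Families of finite orbits as integrable systems

In §§ 3–4 we let $Z$ be a maximal family of finite orbits which is contained in $M$. Let $\widetilde Z$ be its normalisation.

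**Proposition 3.1.** *The unit circle preserves $Z$, and $\widetilde Z\to M$ is a totally geodesic immersion of a hyperkähler manifold.*

*Proof.* Apply Lem. 2.2(1) and Rmk. 1.4 to the action map $\mathrm U(1)\times Z^{\mathrm{reg}}\to M$. Its image lies in a family containing $Z$, hence in $Z$.

The circle rotates $J$ into $K$, so $Z$ is analytic for both structures. On a dense open subset it is therefore a quaternionic submanifold, and such submanifolds are totally geodesic.

Take a local branch of $Z$ at any point, and a nearby general point $q$ of this branch. The metric is real-analytic. So the image under $\exp_q$ of a ball of fixed radius in $T_qZ$ is a quaternionic submanifold contained in $Z$, by analytic continuation. It has the same dimension as $Z$, so it contains the given branch. Thus all local branches are smooth and quaternionic. ∎

Write $\dim_{\mathbb C}\widetilde Z=2g$. From now on $\widetilde Z$ carries the complex structure $I$. Let $H$ be the Hitchin map, whose components are the coefficients of $z^{jr-k}$ in $\operatorname{tr}\Phi^j$, for $1\le j\le n$ and $k\ge1$. Such a component has weight $k$.

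**Lemma 3.2.** *The map $H$ is proper on $\widetilde Z$, the $\mathbb C^*$-action lifts to $\widetilde Z$, and $H|_{\widetilde Z}$ has rank at most $g$.*

*Proof.* Choose $c$ of modulus one such that the numbers $a_i/c$ have distinct real parts, and put $\tau=cz^r$. Suppose that $H$ is bounded. Then Lem. 2.3 applies, uniformly, along a horizontal line far out in each of the $2r$ half-planes $\pm\operatorname{Im}\tau>0$.

The resulting splittings are the decompositions into Stokes lines, so the Stokes projectors are bounded. Parallel transport along a fixed circle is bounded by (A1). Hence the Stokes data stay in a compact subset of $\mathcal M_a$. Since $Z$ is closed in $\mathcal M_a$, the map $H$ is proper on $\widetilde Z$.

The generator of the circle action is tangent to $\widetilde Z$, and so is its image under $I$. Their flows are complete, because $H$ is proper and equivariant.

Now put $\rho=\max(1,|u|^{1/k})$, the maximum being taken over the components $u$ of $H$, with $k$ the weight of $u$. By (A1) in the coordinate $\log z$, we have $|\Phi|\le C\rho^r$ on the annulus $\rho\le|z|\le2\rho$. The variation of the polynomial $\operatorname{tr}\Phi^j$ is $j\operatorname{tr}(\Phi^{j-1}\dot\Phi)$. Extracting its coefficients on this annulus, and using Cauchy–Schwarz, we get
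$$|du|\le C\rho^{\,k-r}$$
for the $L^2$ metric.

Let $u,u'$ have weights $k,k'$. Their Poisson bracket on $\widetilde Z$ is then $O(\rho^{k+k'-2r})$. But it is homogeneous of weight $k+k'-r$. Letting $t\to\infty$ shows that it vanishes wherever $H\ne0$. So the Hamiltonian vector fields of the components of $H$ span isotropic subspaces, and the rank is at most $g$. ∎

We now refine the Hitchin map. Expand
$$\det\Bigl(\lambda-\sum_i\xi_iP_i(z)\Bigr)$$
as a polynomial in $\lambda$, $\xi$ and $z^{-1}$. Let $\chi$ be the collection of the coefficients of $z^{-k}$ with $k\geq1$. In degree $j$ with respect to $\xi$, only exponents $k\le jr$ occur.

In a local holomorphic family of Higgs bundles, the conditions of Lem. 2.2(2) form a finite system of affine-linear equations with holomorphic coefficients. This system has exactly one solution at each point of $\widetilde Z$, so $\chi$ is holomorphic.

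By uniqueness, $t\in\mathbb C^*$ replaces $P_i(z)$ with $P_i(z/t)$. So the coefficient of $z^{-k}$ has weight $k$. Finally, $\chi$ determines $H$, and it is locally constant on the compact fibres of $H$. Hence $\chi$ is proper, and its image is irreducible of dimension at most $g$.

**Proposition 3.3.** *There are a $g$-dimensional representation $W$ of $\mathbb C^*$, with all weights at least $r$, and an equivariant holomorphic map $W\to\widetilde Z$, such that $H$ vanishes on $W$ only at the origin. Moreover $\chi|_W$ is a finite polynomial map, and $\chi(W)=\chi(\widetilde Z)$.*

*Proof.* The image in $M$ of $H^{-1}(0)\subseteq\widetilde Z$ is nonempty, compact and analytic, hence projective. Embed it equivariantly in a projective space. Choose a fixed point of extremal weight, so that no other point of this set tends to it as $t\to0$. Let $o\in\widetilde Z$ lie above it.

Let $W\subseteq T_o\widetilde Z$ be the sum of the positive weight spaces. Linearise the circle action near $o$, and extend by the $\mathbb C^*$-action. This gives an equivariant map $W\to\widetilde Z$, on which $H$ vanishes only at the origin. So $\chi|_W$ is weighted homogeneous and finite, and $\dim W\le g$.

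The form $\omega$ pairs the weight $k$ with the weight $r-k$. The nonpositive weight spaces have total dimension at least $g$, so the same holds for the weights $\ge r$. It follows that $\dim W=g$ and that all weights of $W$ are at least $r$. The closed $g$-dimensional set $\chi(W)$ then fills $\chi(\widetilde Z)$. ∎

## 4. Spectral curves and Lagrange interpolation

For $u\in W$, let $\mathrm{Sp}(u)\subseteq\mathbb C^n$ be the joint spectrum of $(P_1,\dots,P_n)$ at $z=1$. The joint spectrum at $z$ is then $\mathrm{Sp}(z^{-1}\cdot u)$, and $\mathrm{Sp}(0)$ is the standard basis of $\mathbb C^n$.

The main idea is to restrict $\mathrm{Sp}$ to straight lines $\varepsilon\mapsto\varepsilon u$, rather than to $\mathbb C^*$-orbits.

### 4.1. Straight lines

Over such a line, the normalised and completed spectral curve is a cover $C_u\to\mathbb P^1_\varepsilon$ of degree $n$. It is unramified over $0$, where its points are labelled $1,\dots,n$. It carries functions $e_1,\dots,e_n$, the eigenvalues of the $P_i$. They are regular for finite $\varepsilon$, and $e_i(j)=\delta_{ij}$.

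Suppose that all weights occurring in $u$ are at least $k$. The $j$-th symmetric function of $e_i$ involves only weights $\le jr$, so it has degree at most $jr/k$ in $\varepsilon$. Therefore
$$e_i=O(|\varepsilon|^{r/k}),\qquad \varepsilon\to\infty. \tag{1}$$

The connected components of $C_u$ partition $\{1,\dots,n\}$ into *blocks*. For a component with a block of size $d$, we write $D$ for the polar divisor of $\varepsilon$, which has degree $d$.

**Lemma 4.1.** *All weights of $W$ are greater than $r$.*

*Proof.* Let $u$ have weight $r$, so that we may put $\varepsilon=z^{-r}$. On a component with block $\mathsf S$, the functions $\varepsilon$ and $e_i$, for $i\in\mathsf S$, are linearly independent. By (1) they lie in $H^0(D)$. So $h^0(D)\ge d+1$, and the component is rational.

The function $q=\sum_ia_ie_i$ is the eigenvalue of $z^{-r}\Phi$. Hence $q=a_j+O(\varepsilon^2)$ at the $j$-th point over $0$. Also $q=o(\varepsilon)$ over $\infty$, since $\Phi(0)$ is nilpotent. Thus $dq/\varepsilon$ is a holomorphic form on a rational curve, and it vanishes. The eigenvalues of $\Phi$ are then exactly $a_jz^r$. So $H(u)=0$, and $u=0$. ∎

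**Lemma 4.2.** *Let $u\in W$, and take a component of $C_u$ with block $\mathsf S$ of size $d$. It is rational, with a coordinate $y$ in which $\varepsilon=F(y)$ is a polynomial of degree $d$ with simple roots $y_i$, $i\in\mathsf S$. On this component $e_i=0$ for $i\notin\mathsf S$, while*
$$e_i=L_i(y):=\frac{F(y)}{(y-y_i)F'(y_i)},\qquad i\in\mathsf S.$$

*Proof.* By (1) and Lem. 4.1, every $e_i$ lies in $H^0(D-D_{\mathrm{red}})$. This divisor has degree at most $d-1$. If $i\notin\mathsf S$ then $e_i$ has $d$ zeros, so it vanishes identically.

The remaining $d$ functions are linearly independent. This forces the genus to be zero and $D_{\mathrm{red}}$ to be a single point. Put this point at $y=\infty$. Then $e_i$ is a polynomial of degree less than $d$, with $e_i(y_j)=\delta_{ij}$. ∎

Let $X_{ij}(u)$ be the derivative of $e_i$ with respect to $\varepsilon$, at the $j$-th point over $0$. The sheets of $\mathrm{Sp}$ are holomorphic near $0\in W$, so $X_{ij}$ is a *linear* form on $W$. For $i\ne j$, Lem. 4.2 gives
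$$X_{ij}(u)=\frac1{(y_j-y_i)F'(y_i)}\ne0 \tag{2}$$
if $i$ and $j$ lie in the same block, and $X_{ij}(u)=0$ otherwise.

### 4.2. There is only one block

Transport $Z$ over the universal cover $\widetilde{\mathbf B}$. All of the above applies at every $b\in\widetilde{\mathbf B}$.

Let $\mathsf S\subset\{1,\dots,n\}$ be proper and nonempty, and put $P_{\mathsf S}=\sum_{i\in\mathsf S}P_i$. We say that $\mathsf S$ *splits at* $b$ if, for every $x\in Z$, the eigenvalues of $P_{\mathsf S}$ on the fibre over $b$ lie in $\{0,1\}$. By Lem. 2.2(3) this is a closed analytic condition on $b$.

**Proposition 4.3.** *If $\mathsf S$ splits at every $b$, then $Z$ is a point.*

*Proof.* Consider the vector field $\partial=z^{-r}\sum_{i\in\mathsf S}\partial/\partial a_i$ on $Y$. Its integral curves $\Lambda$ are finite covers of punctured lines, with a parameter $\tau$ translating the $A_i$ for $i\in\mathsf S$. On $\Lambda$ we have $\Theta=P_{\mathsf S}\,d\tau$. The eigenforms of $\Theta$ are closed and take constant values on $\partial$. So they are invariant under the flow of $\partial$.

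We only use $\mathcal V$ up to rank-one twists, that is, we use $\operatorname{End}\mathcal V$. Fix the cover of $\mathbf B$ defined by a finite-index subgroup acting trivially on $Z$. For every $x\in Z$, the local system and metric of $\operatorname{End}\mathcal V$ descend to this cover. This follows from Schur's lemma and the uniqueness of harmonic metrics on the fibres.

*Step 1: the Stokes data on $\Lambda$ are algebraic in $x$.* The restriction of $\mathcal V$ to $\Lambda$ is regular at the finite punctures, and has exponential factors $0$ and $\tau$ over $\tau=\infty$. So it is determined projectively by its monodromy and by finitely many flat projectors $\Pi$, one for each half-plane $\pm\operatorname{Im}\tau\gg0$ in $\Lambda$.

For general $\Lambda$, on such a half-plane the vector $\operatorname{Im}A$ lies in a Weyl chamber $\mathfrak c\subseteq\mathbb R^n$. In the universal cover of $Y$, let $\Omega$ be the corresponding component of the region
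$$\operatorname{Im}A\in\mathfrak c,\qquad|\operatorname{Im}(A_i-A_j)|>2R\quad(i\in\mathsf S,\ j\notin\mathsf S).$$
Apply Lem. 2.3, with $\Xi=\{0,1\}$, to the horizontal $\tau$-line through each point of $\Omega$. This extends $\Pi$ to $\Omega$, as a projector of norm at most $2$ which is close to the spectral projector of $P_{\mathsf S}$.

The extension is flat. Indeed its kernel and image are defined by exponential growth as $\tau\to\pm\infty$. Parallel transport between neighbouring lines is bounded, by (A1) and the invariance of the eigenforms.

The region $\Omega$ also contains half-planes $\operatorname{Im}z^r\gg0$ in the fibres with $a\in\mathfrak c$. There a bounded flat endomorphism preserves every Stokes line, and the Stokes lines are asymptotic to the eigenlines of $\Phi$. So $\Pi$ is the projector onto the sum of the Stokes lines indexed by $\mathsf S$.

These lines depend algebraically on $x$ [B14]. So does the projective monodromy, being the unique intertwiner of irreducible Stokes data. The Stokes data on $\Lambda$ therefore define a morphism
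$$Z\longrightarrow\bigl(\mathrm{PGL}_n^{\,s}\times\mathrm{Mat}_n^{\,s'}\bigr)/\!\!/\,\mathrm{PGL}_n, \tag{3}$$
for suitable $s$ and $s'$.

*Step 2: the morphism* (3) *is constant.* The eigenvalues of $P_{\mathsf S}$ do not depend on $x$. By (A1), parallel transport along any fixed path in $\Lambda$ is bounded uniformly in $x$. The projectors are bounded as well. So (3) is a bounded morphism from an irreducible variety to an affine one.

*Step 3: conclusion.* Take a base point whose coordinates $a_i$ are linearly independent over $\mathbb Q$. By Ramis's density theorem, the differential Galois group of $x\in Z$ is generated by $T$ and by unipotent elements. It is connected and irreducible, and it contains $T$, so it equals $\mathrm{GL}_n$.

Suppose that $Z$ is not a point. By Goursat's lemma, the projective Galois group of a pair $(x,x')$ is $\mathrm{PGL}_n^2$, unless $x'$ is a rank-one twist of $x$ or of its dual. Comparing determinants, this excludes finitely many $x'\in Z$. Choose another one.

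On a common finite cover, the pair of flat bundles has projective Galois group $\mathrm{PGL}_n^2$. By Lem. B.1, so does its restriction to a very general $\Lambda$. The two restrictions are thus irreducible and projectively nonisomorphic. Their Stokes data lie in distinct closed orbits, contradicting Step 2. ∎

### 4.3. The spectral curves

**Proposition 4.4.** *Suppose that $g\ge1$. For all $b$ in a dense open subset of $\widetilde{\mathbf B}$, there are a polynomial $F$ of degree $n$ with simple roots, and a nonzero linear form $\ell$ on $W$, such that*
$$\mathrm{Sp}(u)=\bigl\{\bigl(L_1(y),\dots,L_n(y)\bigr)\ \big|\ F(y)=\ell(u)\bigr\},\qquad u\in W.$$

*Proof.* By Prop. 4.3, on a dense open set of points $b$ no subset splits. Fix such a point.

Suppose that $X_{ij}$ vanishes identically for some $i\ne j$. Then a general $u$ has a proper block $\mathsf S$. By (2), the blocks of every $u$ refine the partition into $\mathsf S$ and its complement. Since $\chi(W)=\chi(\widetilde Z)$, the set $\mathsf S$ splits, a contradiction.

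So the forms $X_{ij}$ with $i\ne j$ are all nonzero. Colour the edges $ij$ of the complete graph by the hyperplanes $\ker X_{ij}=\ker X_{ji}$. Take a general $u$ in one of these hyperplanes. By (2), the edges of this colour are precisely those joining different blocks of $u$.

Hence the edges of each colour form a connected spanning subgraph whose complement is disconnected. A second colour would give a connected spanning subgraph of this complement. So there is only one colour, and all the $X_{ij}$ are multiples of a single form $\ell$.

Finally, (2) determines the roots $y_i$ up to an affine transformation, because $X_{ij}/X_{ik}=(y_k-y_i)/(y_j-y_i)$. It then determines the leading coefficient of $F$. This proves the formula when $\ell(u)\ne0$, and the remaining case follows by continuity. ∎

## 5. The main theorems

**Theorem 5.1.** *Let $n\ge3$, let $(h,\mathcal C)$ be elliptic, and let $Z\subseteq\mathcal M_a(h,\mathcal C)$ be a maximal family of finite orbits containing no reducible point. Then one of the following holds.*

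1. *$Z$ is a point, of period one.*
2. *$Z$ is a surface on which $\sigma$ has order $p\in\{2,3,5\}$, and $n\le p+1$. For general $a$, the surface $(\widetilde Z,I)$ is an elliptic fibration over a line of weight $r(p+1)/p$.*

*Proof.* If $g=0$ then $Z$ is fixed by the circle, hence by $\sigma$. Suppose that $g\ge1$, and work over the open set of Prop. 4.4.

For each $x\in Z$ and each $b$ in this set, the joint spectrum on the fibre is given by
$$F(y)=f(z),\qquad f(z)=\ell(z^{-1}\cdot u)=\sum_kf_kz^{-k},$$
for some $u\in W$. By Lem. 4.1, only exponents $k>r$ occur. The $L_i$ have degree $n-1$, and $e_i=O(z^{-r})$ at $z=0$. Therefore
$$r<k\le\frac{rn}{n-1}<2r. \tag{4}$$

We claim that $f$ is a monomial. Near $z=\infty$, on the $j$-th sheet,
$$e_i=\delta_{ij}+\frac{L_i'(y_j)}{F'(y_j)}\,f+O(f^2).$$
The matrix $\bigl(L_i'(y_j)/F'(y_j)\bigr)$ has rank $n-1$, which is the rank of differentiation on polynomials of degree less than $n$. The term $O(f^2)$ only involves powers $z^{-m}$ with $m>2r$.

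For $k$ as in (4), let $c^k_{ij}(b)$ be the coefficient of $z^{-k}$ in $e_i$ on the $j$-th sheet. It is holomorphic in $b$. By the expansion above, for each $b$ the matrices $c^k(b)$ are multiples of a single matrix of rank $n-1$.

The eigenforms $\sum_ie_i\,dA_i$ of $\Theta$ are closed. So are their homogeneous components with respect to $z$:
$$\theta_k^{(j)}=z^{-k}\sum_ic^k_{ij}(b)\,dA_i .$$
Suppose that $f_k$ and $f_{k'}$ are both nonzero at some $b$, with $k\ne k'$. Nearby we have $\theta^{(j)}_{k'}=\psi\,\theta_k^{(j)}$ for all $j$, where $\psi=z^{k-k'}\varphi(b)$ and $\varphi\ne0$. Hence $d\psi\wedge\theta_k^{(j)}=0$ for all $j$. These forms span a space of dimension $n-1\ge2$, so $d\psi=0$. This is absurd, and the claim follows.

Thus $\ell$ has a single weight $k$, and $\chi(u)$ depends only on $\ell(u)$. Since $\chi|_W$ is finite, $g=1$.

The coefficient $f_k$ is a polynomial in the components of $\chi$, and it determines $\chi$. So it is a proper holomorphic function $\widetilde Z\to\mathbb C$ of weight $k$, with a section given by $W$. Its nonzero fibres are smooth and connected, and they carry the nowhere vanishing form $\omega/df_k$. They are therefore elliptic curves.

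The element $e^{2\pi i/k}\in\mathbb C^*$ preserves such a fibre, and multiplies this form by $e^{2\pi ir/k}$. Hence $k/\gcd(k,r)\in\{1,2,3,4,6\}$. Together with (4), this leaves
$$\frac kr=\frac{p+1}p,\qquad p\in\{2,3,5\},\qquad n\le p+1 .$$

The weights of $T_o\widetilde Z$ are $k$ and $r-k$, so $\sigma$ acts on this space with order $p$. An automorphism of finite order of a connected manifold has the same order as its differential at a fixed point. So $\sigma$ has order $p$ on $Z$. ∎

We now drop the assumption of ellipticity.

**Theorem 5.2.** *Let $n\ge3$, and let $(h,\mathcal C)$ be generic, with $\mathcal C$ semisimple. Every point of $\mathcal M_a(h,\mathcal C)$ with finite orbit has period one, or period $p\in\{2,3,5\}$ with $n\le p+1$.*

*Proof.* For elliptic pairs this follows from Thm. 5.1. The conclusion is a Zariski closed condition, so it is enough to approximate by elliptic points.

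Let $\mathcal N$ be the variety of points with generic monodromies and with semisimple topological monodromy of the given multiplicities, together with an ordering of its distinct eigenvalues. The eigenvalues of both monodromies define a morphism $\mu$ from $\mathcal N$ to a torus. Def. 1.3 and Rmk. 1.4 apply to $\mathcal N$ as well. Let $Z\subseteq\mathcal N$ be a maximal family through the given point.

A very general $x\in Z$ lies on no other maximal family. Spread it out by Prop. 2.1, and multiply the Higgs field by $e^{i\phi}$. By (A3), for small real $\phi$ this gives a real-analytic arc $x_\phi\in\mathcal N$ of points with finite orbit. The arc lies in $Z$, by Rmk. 1.4.

Write $\mu(x)=\nu\,|\mu(x)|$ coordinatewise, with $\nu$ unitary. Then $\mu(x_\phi)=\nu\,|\mu(x)|^{\cos\phi}$. So the Zariski closure of $\mu(Z)$ contains $\nu\,|\mu(x)|^s$ for all $s\in\mathbb C$. For imaginary $s$ these points are unitary, and their Zariski closure contains $\mu(x)$.

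Thus unitary points are Zariski dense in the closure of $\mu(Z)$. It follows that elliptic points are Zariski dense in $Z$. ∎

*Remark 5.3.* The statement is local, so it applies on any wild Riemann surface with a pole of the type considered here. Restriction to the germ at this pole is equivariant for the local WMCG. Hence Thm. 5.2 constrains the germ of any finite orbit whose monodromies at the pole are semisimple and generic. The hypothesis $n\ge3$ is needed: for $n=2$ the group acts through $\sigma$, and every orbit is finite. $\triangle$

## 6. Low-rank examples

In this section $n=3$.

### 6.1. Period two

Take $r=2$, with $\mathcal C$ scalar and $(h,\mathcal C)$ generic and elliptic. This gives the Painlevé IV surface, whose points are hexagons in $\mathbb P^2$. The braid group acts through cluster quasi-automorphisms of $\mathrm{Gr}(3,6)$ [Fr]. This cluster structure has finite type, so the action on hexagons factors through a finite group. The whole surface is thus a family of finite orbits, and $p=2$ by Thm. 5.1.

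### 6.2. Periods three and five

Let $B_1(y),B_2(y)\in\mathrm{SL}_3(\mathbb C)$ be the two block embeddings of $\left(\begin{smallmatrix}y&-1\\1&0\end{smallmatrix}\right)$. A direct computation gives
$$B_1(\alpha)B_2(\beta)B_1(\gamma)=B_2(\gamma)B_1(\alpha\gamma-\beta)B_2(\alpha).$$

A $2r$-periodic sequence of triples $(\alpha_j,\beta_j,\gamma_j)$ defines Stokes data. The Stokes filtrations are the images of the standard flag under the partial products of
$$B_1(\alpha_0)B_2(\beta_0)B_1(\gamma_0)\cdot B_2(\alpha_1)B_1(\beta_1)B_2(\gamma_1)\cdots$$

An admissible deformation changes the sequence by two moves and their inverses:
$$\mathsf R\colon(\alpha_j,\beta_j,\gamma_j)\mapsto(\beta_j,\gamma_j,\alpha_{j+1}),\qquad\mathsf F\colon(\alpha_j,\beta_j,\gamma_j)\mapsto(\gamma_j,\alpha_j\gamma_j-\beta_j,\alpha_j).$$
The first occurs when a Stokes direction crosses the base direction, and the second when $a_1,a_2,a_3$ pass through a collinear position. Each move exchanges the roles of $B_1$ and $B_2$. The automorphism $\sigma$ shifts $j$ by two.

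Choose vectors $v_j\in\mathbb C^2$ with $\det(v_j,v_{j+1})=1$ and $v_{j+N}=-v_j$. The numbers $y_j=\det(v_{j-1},v_{j+1})$ form the first row of a Coxeter frieze [Cox]. (See [DH] for another relation between friezes and Stokes data.)

**Proposition 6.1.** *Let $(N,r)=(5,5)$ or $(6,3)$. The Stokes data $(y_j,0,1)$ have finite orbit. They sweep out a surface, whose general point is irreducible of period $r$.*

*Proof.* Write $Y_k$ for the shifted sequence $(y_{j+k})_j$, and put $W_k=Y_kY_{k+1}-1$. The identities
$$y_jy_{j+1}-1=\det(v_{j-1},v_{j+2}),\qquad(y_jy_{j+1}-1)\,y_{j+2}-y_j=\det(v_{j-1},v_{j+3})$$
give $W_0=Y_3$ if $N=5$. If $N=6$ they give $W_3=W_0$ and $W_0Y_2-Y_0=Y_4$.

We work up to shifts of $j$, and up to changing the signs of two of the three entries. These operations form a finite group normalised by $\mathsf R$ and $\mathsf F$. The move $\mathsf R$ permutes each row of the following table cyclically.

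| | a | b | c |
|---|---|---|---|
| 1 | $(Y_0,0,1)$ | $(0,1,Y_1)$ | $(1,Y_1,0)$ |
| 2 | $(Y_0,1,0)$ | $(1,0,Y_1)$ | $(0,Y_1,1)$ |
| 3 | $(1,Y_0,Y_0)$ | $(Y_0,Y_0,1)$ | $(Y_0,1,Y_1)$ |
| 4 | $(Y_1,W_0,Y_0)$ | $(W_0,Y_0,Y_2)$ | $(Y_0,Y_2,W_1)$ |

The involution $\mathsf F$ exchanges 1a with 3a, 1b with 2a, 1c with 2c, 2b with 3b, and 3c with 4a. If $N=5$, the three entries of row 4 are shifts of one another. If $N=6$, then $\mathsf F$ exchanges 4b with 4c. So the orbit is finite.

For a general frieze, the multipliers of both simple roots and of their opposites are nonzero, so the point is irreducible. The invariant functions $y_jy_{j+1}$ are cross-ratios of the $N$ points $[v_j]\in\mathbb P^1$. They vary in two dimensions, and in general they are not preserved by $j\mapsto j+2$. Since $r$ is prime, the period is $r$. ∎

*Example 6.2.* For the regular pentagon every $y_j$ equals the golden ratio. This point is the pullback of an icosahedral Stokes matrix of [DM]. So a finite orbit which is isolated at Poincaré rank one can move in a surface of finite orbits after pullback. $\triangle$

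## Outlook

We have not decided whether the periods $3$ and $5$ occur on generic wild character varieties, or which of the exceptional cases with $4\le n\le6$ occur at all.

We expect Thm. 5.2 to hold for all irreducible Stokes data. Our proof does not cover nonsemisimple monodromy, or families passing through reducible points. It would need a version of Prop. 3.3 at singular points of the moduli space.

Other structure groups and nonregular leading terms remain open.

## Appendix A. Basic notions/results

**(A1) Simpson's estimate** [Si92, Lem. 2.7], [Mo16, § 2]. Take a rank-$n$ harmonic bundle on the unit disc, with Higgs field $P\,d\tau$. If the eigenvalues of $P$ are bounded by $m$, then $|P|\le C_n(m+1)$ on the disc of radius $1/2$. In particular, parallel transport for the flat connection is bounded there in terms of $m$ and $n$.

**(A2) Nonabelian Hodge theory on the curve** [Si90, Sa, BB]. For elliptic $(h,\mathcal C)$, the irreducible locus $M$ is a moduli space of harmonic bundles, and its $L^2$ metric is hyperkähler. In the structure $I$ it is the moduli space of stable parabolic Higgs bundles with Higgs field $-\frac r2\Phi\,dz/z$. The parabolic weights are the arguments of the monodromy eigenvalues, and the graded residues vanish.

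This moduli space is quasi-projective, and has local universal families [Yo]. The $\mathbb C^*$-action of § 2 is algebraic. The unit circle acts by rotating the coordinate and the phase of the Higgs field. So it acts by isometries, preserving $I$ and rotating $J$ and $K$.

**(A3) Harmonic bundles on the total space** [Mo11]. Let $\mathcal V$ be as in Prop. 2.1. The turning points of a compactification can be resolved without modifying $\mathbf B'\times\mathbb P^1$ [Ke]. By [Mo11, Thm. 16.1.1], $\mathcal V$ then has a pluriharmonic metric adapted to its Deligne–Malgrange filtration. Algebraic sections are those of moderate growth.

The harmonic bundle is tame along $z=0$, and good wild along $z=\infty$ with irregular values $-A_i/2$. On each fibre it restricts to the harmonic bundle of that fibre.

For $|c|=1$, replacing $\theta$ with $c\theta$ gives a meromorphic flat bundle of the same kind, with exponential factors $cA_i$. Its Stokes data depend real-analytically on $c$, since they come from the holomorphic family of $\lambda$-connections constructed in [Mo11]. By the table in [Si90, BB], a monodromy eigenvalue $\mu$ becomes $(\mu/|\mu|)\,|\mu|^{\operatorname{Re}c}$, and the graded nilpotent parts are unchanged.

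**(A4) Fourier–Laplace transform** [Ma], [DS, § 1]. Regular holonomic $\mathcal D$-modules on the affine line, with singularities among the $a_i$, correspond to holonomic modules on the dual line with the following properties. They are regular at $w=0$, smooth on $\mathbb G_m$, and have exponential factors among the $a_iw$ at infinity.

The same holds in families in which the $a_i$ stay distinct. The partial transform commutes with restriction to fibres. It is a flat bundle for $w\ne0$, regular along $w=0$ and good along $w=\infty$.

## Appendix B. Deferred proofs

*Proof of Prop. 2.1.* The statement is preserved by pullback in $z$. So after descending we may assume that $x$ has period $r$. Its direct image $N$ under $w=z^r$ is then irreducible, and has finite orbit.

By (A4), the Fourier–Laplace transform of the minimal extension of $N$ is the minimal extension of an irreducible local system $\mathbb L$ on $\mathbb C\setminus\{a_1,\dots,a_n\}$. The correspondence holds in families, so it is $\Gamma$-equivariant. Hence $\mathbb L$ has finite orbit.

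By Schur's lemma, $\mathbb L$ extends projectively to the universal punctured line over a finite cover of $\mathbf B$. The obstruction to a linear extension is a degree-two class with finite coefficients, for a finite-index subgroup of $\Gamma$. Such a subgroup is an iterated extension of finitely generated free groups, so the class dies on a further finite cover $\mathbf B'$.

Give the extended local system its regular algebraic structure. Take its minimal extension, and then the partial Fourier–Laplace transform. Finally pull back along $w=z^r$. We obtain an algebraic flat bundle on $\mathbf B'\times\mathbb G_m$, with the required singularities, deforming $\bigoplus_{k=1}^r\sigma^kx$.

The summands are irreducible and pairwise nonisomorphic. So, after a further finite cover, the projector onto $x$ extends to a single-valued flat holomorphic endomorphism. It is algebraic on every fibre, because it respects the Stokes filtrations.

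The connection on the geometric generic fibre has finitely many idempotents, and these specialise to the idempotents of very general fibres. So the entries of our projector are algebraic functions. Being holomorphic and single-valued, they are regular. The image of the projector is $\mathcal V$. ∎

*Proof of Lem. 2.3.* Let $\nabla$ be the Chern connection. We first show that $|\nabla P|+|[P,P^*]|$ tends to zero on the real axis as $R\to\infty$, uniformly in the harmonic bundle.

Otherwise take a sequence of counterexamples, translated so that the bad point is the origin. By (A1) and Uhlenbeck compactness, a subsequence converges smoothly on compact sets. The limit is a harmonic bundle on $\mathbb C$ with bounded $P$. Hitchin's equation gives
$$\partial_\tau\partial_{\bar\tau}|P|^2=|\nabla_\tau P|^2+\tfrac14\bigl|[P,P^*]\bigr|^2 .$$
A bounded subharmonic function on $\mathbb C$ is constant. So $P$ is parallel and normal in the limit, a contradiction.

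Along the real axis, flat sections satisfy $\nabla s=\frac12(P+P^*)s\,d\tau$. In a suitable unitary frame, this is therefore an arbitrarily small bounded perturbation of a constant diagonal system with entries $\operatorname{Re}\xi$. The statement follows from the roughness of exponential dichotomies [Cop, Lecture 4], applied to each gap between the rates. ∎

**Lemma B.1.** *In Step 3 of the proof of Prop. 4.3, the restriction of the pair to a very general $\Lambda$ has projective Galois group $\mathrm{PGL}_n^2$.*

*Proof.* Let $\mathbb K=\mathbb C(Y)$. Let $\mathbb E/\mathbb K$ be the Picard–Vessiot extension of the two adjoint bundles, with group $G=\mathrm{PGL}_n^2$. Let $\mathbb E^\partial$ be the field of $\partial$-constants. The compositum $\mathbb K\mathbb E^\partial$ is $G$-stable, so the subgroup $G'$ fixing it is normal.

The extension $\mathbb E/\mathbb K\mathbb E^\partial$ is generated by a fundamental solution and has no new $\partial$-constants. So it is a Picard–Vessiot extension for $\partial$ alone. Its group contains $G'$ and has the same dimension. Up to extension of constants, it is the Galois group on the generic integral curve, hence on a very general one.

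Both adjoint bundles are irregular on $\Lambda$, so this group has infinite projection to each factor. The same then holds for $G'$. Being normal, $G'$ equals $G$. ∎
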